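\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Que}[Thm]{Question}

\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}

\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cS}{\mathcal S}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[Linear syzygies and equations of secant varieties]{Linear syzygies do not bound the degrees of equations of secant varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For curves of large degree and for sufficiently positive embeddings of smooth varieties, linear syzygies come together with cubic equations for the secant variety. We show that the former never suffice to imply the latter. Given any $p$, any $n$ and any $q\geq 2$, we construct a smooth arithmetically Cohen-Macaulay variety with property $N_p$ whose $q$-secant variety is not cut out, even as a set, by forms of degree at most $n$. The same construction determines when the restriction theorem of Eisenbud, Green, Hulek and Popescu holds for smooth varieties without its hypothesis on the dimension of the intersection: this is so exactly for linear spaces of dimension at most three.
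\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Property $N_p$ of Green and Lazarsfeld is a standard measure of the positivity of a projective embedding. It asks that the variety be projectively normal, that its ideal be generated by quadrics, and that the minimal free resolution of the ideal be linear for $p$ steps. This algebraic condition has a strong influence on secant lines and secant planes. We are concerned with two aspects of that influence:
\begin{itemize}
\item the equations of secant varieties (\cite{V1}, \cite{V2}, \cite{SV}, \cite{ENP}); and
\item the regularity of linear sections (\cite{EGHP1}, \cite{EGHP2}).
\end{itemize}

Throughout, the base field $\Bbbk$ is algebraically closed of characteristic zero. For a projective variety $X\subset\PP^r$, the {\it $q$-secant variety} $S^q(X)$ is the closure of the union of the spans of $q$ points of $X$. Thus $S^2(X)$ is the variety of secant lines. When $X$ is nondegenerate, every nonzero equation of $S^q(X)$ has degree at least $q+1$.

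P. Vermeire began the systematic study of how the syzygies of $X$ govern its secant varieties. Under a condition implied by $N_2$, he proved that the quadrics through $X$ embed $\PP^r\setminus S^2(X)$ (\cite{V1}). He also obtained set-theoretic cubic equations for the secant variety after a Veronese re-embedding, and made conjectures on the equations of higher secant varieties (\cite{V2}).

Since then, cubic equations have been found for the main classes of smooth varieties with many linear syzygies. A linearly normal curve of genus $g$ and degree at least $2g+1+p$ satisfies $N_p$ by Green's theorem (\cite{G1}). For $p\geq 3$, Ein-Niu-Park proved that the ideal of its secant variety is generated by cubics and has a linear resolution for $p-2$ steps, as conjectured by Sidman-Vermeire (\cite{ENP}, \cite{SV}). Raicu treated Segre-Veronese varieties (\cite{R}), and Choi-Lacini-Park-Sheridan treated sufficiently positive embeddings of arbitrary smooth varieties (\cite{CLPS}); see also \cite{AP} and \cite{Lac}. These theorems use the positivity of the line bundle or the special form of the variety. They leave open the basic question in Vermeire's program, namely whether the syzygies alone are enough.

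\begin{Que}\label{question}
Is there an integer $p$ such that $S^2(X)$ is cut out by cubics for every smooth projective variety $X$ with property $N_p$? More generally, given $q$, does $N_p$ for large $p$ imply that $S^q(X)$ is cut out by forms of degree $q+1$?
\end{Que}

Two kinds of obstructions to equations of low degree are known. Buczy\'nski-Ginensky-Landsberg found one that comes from the singularities of $X$ (\cite{BGL}), and Buczy\'nska-Buczy\'nski found one that comes from nonsmoothable schemes of large length $q$ (\cite{BB}). Neither is present for the secant lines to a smooth variety.

We answer Question \ref{question} in the negative for every $q\geq 2$. In fact, no bound at all can replace $q+1$.

\begin{Thm}\label{main}
Let $n\geq 2$. There is a smooth rational projective variety $X$ such that, for every $p\geq 1$ and every $q\geq 2$, some embedding $X\subset\PP^r$ has the following properties:
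\begin{enumerate}[\normalfont (1)]
\item $X$ is arithmetically Cohen-Macaulay and satisfies property $N_p$.
\item Some line that is not contained in $S^q(X)$ meets $S^q(X)$ in at least $n+1$ distinct points.
\end{enumerate}
In particular, $S^q(X)$ is not the zero set of forms of degree at most $n$.
\end{Thm}

\noindent The variety depends only on $n$. Hence the answer to Question \ref{question} remains negative if $p$ is allowed to depend on $\dim X$, or even on the abstract variety $X$.

We turn to linear sections. A projective scheme satisfies {\it property $N_{2,p}$} if its ideal is generated by quadrics and has a linear resolution for $p$ steps. Eisenbud-Green-Hulek-Popescu proved the following in \cite[Theorem 1.1]{EGHP1}: if $X$ satisfies $N_{2,p}$, if $\Lambda$ is a linear space of dimension at most $p$, and if $\dim(X\cap\Lambda)\leq 1$, then $X\cap\Lambda$ is $2$-regular in $\Lambda$. For varieties of minimal degree the last hypothesis is unnecessary (\cite{EGHP2}). One may therefore hope to remove it for smooth varieties, at least for large $p$. The case $n=2$ of our construction shows how far this can be done.

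\begin{Thm}\label{sections}
For an integer $s\geq 1$, the following are equivalent:
\begin{enumerate}[\normalfont (1)]
\item $s\leq 3$.
\item $X\cap\Lambda$ is $2$-regular for every scheme $X$ with property $N_{2,s}$ and every linear space $\Lambda$ of dimension at most $s$.
\item There is an integer $p$ such that $X\cap\Lambda$ is $2$-regular for every smooth variety $X$ with property $N_p$ and every linear space $\Lambda$ of dimension at most $s$.
\end{enumerate}
\end{Thm}

Both theorems come from a single linear section. Let $Z\subset\PP^{n+2}$ be an $n$-plane $\Pi$ with $n+1$ embedded points, whose tangent spaces are distinct hyperplanes through $\Pi$. The lines spanned by length two subschemes of $Z$ sweep out these $n+1$ hyperplanes. We realize $Z$ as a linear section of a smooth variety $X$ in which $\Pi$ can be contracted to a point. The polarization can then be made arbitrarily positive away from $\Pi$ without changing $Z$.

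The idea of testing a secant variety on a linear space that survives re-embedding is taken from \cite{BGL}, where that space is the tangent space at a singular point. The main difficulty here is to make $X$ smooth while keeping the cohomology vanishing along $\Pi$ that gives property $N_p$.

\bigskip

Section 2 gives a criterion for property $N_p$ in the presence of a contraction. In Section 3 we construct $X$. In Section 4 we identify the linear section $Z$ and prove Theorem \ref{sections}. In Section 5 we prove Theorem \ref{main}, and we close with some remarks and questions.

\section{Syzygies along a contraction}

\begin{Def}
A coherent sheaf $\cG$ on a projective space is {\it $a$-regular} if $H^i(\cG(a-i))=0$ for all $i>0$. A subscheme is {\it $a$-regular} if its ideal sheaf is.
\end{Def}

\noindent{\bf Notation.}
\begin{itemize}
\item $\langle Z\rangle$ is the linear span of a subscheme $Z$ of a projective space.
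\item $M_L$ is the kernel of the evaluation map $H^0(L)\otimes\OO\to L$ of a globally generated line bundle $L$.
\item A {\it subbundle} of a vector bundle is a subsheaf with locally free quotient.
\end{itemize}

\medskip

We use the following standard facts.
\begin{enumerate}
\item[(F1)] If $\cG$ is $a$-regular, then it is $(a+1)$-regular, $\cG(a)$ is globally generated, and $H^0(\cG(a))\otimes H^0(\OO(d))\to H^0(\cG(a+d))$ is onto for $d\geq 0$. The tensor product of an $a$-regular sheaf and a $b$-regular vector bundle is $(a+b)$-regular. See \cite[Section 1.8]{Laz}.

\item[(F2)] Let $\cdots\to P_1\to P_0\to\cG\to 0$ be a complex of coherent sheaves on a projective variety which is exact outside a finite set, and let $i>0$. If $H^{i+l}(P_l)=0$ for all $l\geq 0$, then $H^i(\cG)=0$. See \cite{GLP} and \cite[Appendix B]{Laz}.

\item[(F3)] Let $L$ be an ample and globally generated line bundle on a smooth projective variety. If $H^1(\bigwedge^kM_L\otimes L^j)=0$ for $1\leq k\leq p+1$ and all $j\geq 1$, then $L$ is very ample and the embedding by $|L|$ satisfies property $N_p$. See \cite[Section 1]{EL}.
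\end{enumerate}

The next proposition is a relative form of Green's theorem that sufficiently positive line bundles satisfy $N_p$ (\cite{G2}). Exact sequences like \eqref{kernels} below were used by Butler for ruled varieties (\cite{Bu}).

\begin{Prop}\label{Np}
Let $X$ be a smooth projective variety, $f:X\to\PP^m$ a morphism, and $B=f^*\OO(1)$. Let $H$ be an $f$-ample line bundle such that $f^*f_*H\to H$ is surjective and
\begin{equation}\label{relative}
R^if_*H^j=0\quad\text{for all }i>0\text{ and }j\geq 1-i.
\end{equation}
Fix $p$. For $d\gg 0$, the line bundle $L_d=H\otimes B^d$ is very ample, satisfies property $N_p$, and has $H^i(L_d^j)=0$ for all $i,j>0$.
\end{Prop}

\begin{proof}
Twisting $H$ by a power of $B$ does not affect the hypotheses. So we may assume that $H$ is ample and globally generated and that $f_*H$ is $0$-regular.

Put $\cG_{a,j}=\bigwedge^aM_H\otimes H^j$ for $0\leq a\leq p+1$ and $j\geq 1$. The Koszul complex gives a resolution
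$$
\cdots\to{\textstyle\bigwedge^{a+2}}H^0(H)\otimes H^{j-2}\to{\textstyle\bigwedge^{a+1}}H^0(H)\otimes H^{j-1}\to\cG_{a,j}\to 0.
$$
By \eqref{relative}, we have $R^{i+l}f_*H^{j-1-l}=0$ for $i>0$ and $l\geq 0$. Hence $R^if_*\cG_{a,j}=0$ for $i>0$. It follows from Serre vanishing on $X$ that $f_*\cG_{a,j}$ is $0$-regular for $j\gg 0$. Consequently there is an integer $r_0\geq 0$ such that all the sheaves $f_*\cG_{a,j}$ are $r_0$-regular.

Let $d\geq r_0+p+1$, and let $M'$ be the kernel of
$$
H^0(H)\otimes H^0(\OO_{\PP^m}(d))\otimes\OO_X\to L_d.
$$
This map is onto on global sections by (F1), so $M_{L_d}$ is a direct summand of $M'$. The map factors through $H^0(H)\otimes B^d$, which yields
\begin{equation}\label{kernels}
0\to H^0(H)\otimes f^*M_{\OO(d)}\to M'\to M_H\otimes B^d\to 0.
\end{equation}
The bundle $M_{\OO(d)}$ on $\PP^m$ is $1$-regular by its defining sequence. Therefore $Q_b:=\bigwedge^b(H^0(H)\otimes M_{\OO(d)})$ is $b$-regular, being a direct summand of a tensor power.

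For $0\leq k\leq p+1$ and $j\geq 1$, the sequence \eqref{kernels} gives a filtration of $\bigwedge^kM'\otimes L_d^j$ with quotients
$$
\cG_{a,j}\otimes f^*\bigl(Q_b((a+j)d)\bigr),\qquad a+b=k.
$$
Such a quotient has the same cohomology as $(f_*\cG_{a,j})\otimes Q_b((a+j)d)$. This sheaf is $0$-regular because $(a+j)d\geq r_0+b$. Thus $H^i(\bigwedge^kM_{L_d}\otimes L_d^j)=0$ for all $i>0$, and we conclude by (F3).
\end{proof}

\section{A smooth neighborhood of a linear space}

We fix an integer $n\geq 2$ for the rest of the paper.

\medskip

\noindent{\bf Conventions.}
\begin{itemize}
\item $\PP^n$ has coordinates $x_0,\ldots,x_n$ and coordinate points $e_0,\ldots,e_n$, and $V=H^0(\OO_{\PP^n}(1))$.
\item $\cF=\bigoplus_{i=0}^n\Bbbk(e_i)$ is a skyscraper sheaf, so that $H^0(\cF)=\Bbbk^{n+1}$.
\item $\lambda_0,\ldots,\lambda_n$ are distinct scalars, and $W\subset H^0(\cF)$ is spanned by $(1,\ldots,1)$ and $(\lambda_0,\ldots,\lambda_n)$.
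\item $\ell_i=(\lambda_0-\lambda_i,\ldots,\lambda_n-\lambda_i)\in W$.
\end{itemize}
Any two of the $\ell_i$ form a basis of $W$, and a nonzero element of $W$ has at most one zero coordinate.

\subsection{A vector bundle}

We first need a regular bundle whose sections impose only two conditions along $\cF$, and which is very positive in all other respects.

\begin{Lem}\label{bundle}
There are a vector bundle $E$ on $\PP^n$, a surjection $\rho:E(1)\to\cF$ and an integer $c\geq n+1$ with the following properties:
\begin{enumerate}[\normalfont (1)]
\item $E(1)$ is $0$-regular, the image of $H^0(\rho)$ is $W$, and $\ker\rho$ is globally generated.
\item For $i>0$ and $w\geq 0$, we have $H^i(E^{\otimes w}(t))=0$ provided that
\begin{equation}\label{range}
t\geq c-n-1,\qquad\text{or}\qquad w\geq n\ \text{ and }\ t\geq -n-1.
\end{equation}
\end{enumerate}
\end{Lem}

\begin{proof}
Let $G_0=T_{\PP^n}(-1)^{\oplus(n+1)}$. By the Euler sequence, $G_0$ is $0$-regular, $H^0(G_0)$ has a basis $\varepsilon_{ij}$ with $0\leq i,j\leq n$, and $G_0$ is presented by the relations $\sum_jx_j\varepsilon_{ij}=0$.

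Send $\varepsilon_{ii}$ to $\ell_i$, and send $\varepsilon_{ij}$ to $0$ for $i\neq j$. Since $x_i\ell_i=0$ in $\cF(1)$, this defines a surjection $\rho_0:G_0\to\cF$, and $H^0(\rho_0)$ has image $W$. Let $K$ be the kernel of $H^0(\rho_0)$. The cokernel of $K\otimes\OO\to G_0$ is the quotient of $W\otimes\OO$ by the relations $x_0\ell_0,\ldots,x_n\ell_n$. It vanishes wherever two coordinates are nonzero. Near $e_i$, it is the quotient of $(W/\Bbbk\ell_i)\otimes\OO$ by the $x_j$ with $j\neq i$. Hence this cokernel is $\cF$, and we get an exact sequence
$$
0\to\cS\to K\otimes\OO\to G_0\xrightarrow{\rho_0}\cF\to 0.
$$
Choose a finite resolution $\cdots\to P_2\to P_1\to\cS(-1)\to 0$ by direct sums of line bundles. Take $\nu\geq 1$ such that all these line bundles have degree at least $-\nu$, and put $c=n\nu+n+1$.

Embed $K\otimes\OO$ as a subbundle of $\OO(c+1)^{\oplus b}$ for some $b$, and define the vector bundle $E$ by
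\begin{equation}\label{pushout}
0\to K\otimes\OO\to G_0\oplus\OO(c+1)^{\oplus b}\to E(1)\to 0.
\end{equation}
The map $(\rho_0,0)$ induces $\rho$, and we obtain an exact sequence
\begin{equation}\label{fourterm}
0\to\cS\to\OO(c+1)^{\oplus b}\to E(1)\xrightarrow{\rho}\cF\to 0.
\end{equation}
By \eqref{pushout}, the bundle $E(1)$ is $0$-regular and all its sections come from the middle term. By \eqref{fourterm}, $\ker\rho$ is globally generated. This proves (1).

For (2), the case $w=0$ is clear, so let $w\geq 1$. Put $P_0=\OO(c)^{\oplus b}$. By \eqref{fourterm}, the complex $P_\bullet$ resolves $E$ away from the points $e_i$. Its tensor power $P_\bullet^{\otimes w}$ therefore resolves $E^{\otimes w}$ away from these points. The terms are direct sums of line bundles. So by (F2), it suffices to show that $H^n(\OO(a+t))=0$, that is, $a+t\geq -n$, for every summand $\OO(a)$ in homological degree $n-i$.

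Such a summand is a product of $w$ line bundles. At most $n-1$ of them come from $P_1,P_2,\ldots$, and the others are $\OO(c)$. Hence $a\geq -n\nu=-(c-n-1)$, which settles the first case of \eqref{range}. If $w\geq n$, then at least one factor is $\OO(c)$, so $a\geq c-n\nu=n+1$. This settles the second case.
\end{proof}

\subsection{A graded algebra}

Lemma \ref{bundle} controls the regularity of $\Sym^wE$ for $w\leq 1$ and for $w\geq n$. In the remaining weights we remove the unwanted cohomology by adjoining variables, in a manner reminiscent of Tate's construction of resolutions (\cite{T}). The point is that the process stops at weight $n-1$.

\begin{Prop}\label{algebra}
There is a sheaf $\cA=\bigoplus_{w\geq 0}\cA_w$ of graded $\OO_{\PP^n}$-algebras such that
\begin{enumerate}[\normalfont (1)]
\item $\cA$ is locally a polynomial algebra in finitely many variables of weights between $1$ and $n-1$;
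\item $\cA_0=\OO$ and $\cA_1=E$; and
\item $\cA_w(-1)$ is $0$-regular for every $w\geq 2$.
\end{enumerate}
\end{Prop}

\begin{proof}
Put $E_1=E$ and $\cA^{(1)}=\Sym E_1$. Let $2\leq v\leq n-1$, and suppose that a locally polynomial graded algebra $\cA^{(v-1)}$ has been defined. Let $D_v$ be its part of weight $v$. Choose $c_v\geq c$ such that $D_v^\vee(c_v)$ is globally generated. Dualizing, we get an exact sequence of vector bundles
\begin{equation}\label{generators}
0\to D_v\to U_v\to E_v\to 0,\qquad U_v=\OO(c_v)^{\oplus b_v}.
\end{equation}
Give $U_v$ the weight $v$, and define
$$
\cA^{(v)}=\cA^{(v-1)}\otimes_{\Sym D_v}\Sym U_v.
$$
Since \eqref{generators} splits locally, $\cA^{(v)}$ is locally isomorphic to $\cA^{(v-1)}\otimes\Sym E_v$. Globally, the latter is the associated graded algebra of the filtration of $\cA^{(v)}$ by the degree in $U_v$. This step does not change the parts of weight less than $v$, and it replaces the part of weight $v$ by $U_v$.

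Put $\cA=\cA^{(n-1)}$. Then (1) and (2) hold, and (3) holds for $w\leq n-1$ because $\cA_w=U_w$.

Call a bundle $T=E_{v_1}\otimes\cdots\otimes E_{v_s}$ a {\it monomial} of weight $\sum v_j$ and of {\it excess} $\sum(v_j-1)$. The empty product is allowed. In characteristic zero, symmetric powers are direct summands of tensor powers. So $\cA_w$ has a finite filtration whose quotients are direct summands of monomials of weight $w$. In the same way, $D_v$ is filtered by direct summands of monomials of weight $v$ in $E_1,\ldots,E_{v-1}$. These have at least two factors, and hence have excess at most $v-2$.

We claim that $H^i(T(t))=0$ for all $i>0$ whenever $T$ is a monomial of weight $w$ and $(w,t)$ satisfies \eqref{range}. We argue by induction on the excess. Excess zero is Lemma \ref{bundle}(2). Otherwise $T=E_v\otimes T'$ with $v\geq 2$, and \eqref{generators} gives an exact sequence
$$
H^i(T'(t+c_v))^{\oplus b_v}\to H^i(T(t))\to H^{i+1}(D_v\otimes T'(t)).
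$$
The monomial $T'$ has smaller excess than $T$, and $t+c_v\geq c-n-1$. So the group on the left vanishes. The bundle $D_v\otimes T'$ is filtered by direct summands of monomials of the same weight as $T$ and of smaller excess. So the group on the right vanishes as well, and the claim follows.

In particular, $H^i(\cA_w(-1-i))=0$ for $w\geq n$ and $1\leq i\leq n$. This completes the proof of (3).
\end{proof}

\subsection{The projective variety}

Let $\pi:X^\circ=\Spec_{\PP^n}\cA\to\PP^n$. By Proposition \ref{algebra}(1), this is a Zariski locally trivial bundle of affine spaces. Thus $X^\circ$ is a smooth rational variety. The ideal $\bigoplus_{w\geq 1}\cA_w$ defines a section $\Pi\cong\PP^n$.

\begin{Prop}\label{compact}
There are a smooth projective variety $X$ containing $X^\circ$ as a dense open set, a line bundle $H$ on $X$ extending $\pi^*\OO(1)$, and a morphism $f:X\to Y\subset\PP^m$ onto a projective variety such that
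\begin{enumerate}[\normalfont (1)]
\item $Y^\circ=\Spec H^0(\cA)$ is an open subset of $Y$, and $f$ restricts over it to the natural map $X^\circ\to Y^\circ$;
\item $f$ maps $\Pi$ to a point $o$, and maps $X\setminus\Pi$ isomorphically onto $Y\setminus\{o\}$; and
\item $f$ and $H$ satisfy the hypotheses of Proposition \ref{Np}.
\end{enumerate}
\end{Prop}

\begin{proof}
Put $w=n!$. The functions in $H^0(\cA_w)$ define a morphism $g$ from $X^\circ$ to an affine space $\mathbb A$. They generate the sheaf $\cA_w$, and each local variable of $\cA$ has a power in $\cA_w$. Hence $(\pi,g):X^\circ\to\PP^n\times\mathbb A$ is finite, and $g^{-1}(0)=\Pi$ as sets. In particular, $g$ is proper and $\pi^*\OO(1)$ is $g$-ample.

Let $z\in X^\circ\setminus\Pi$. Since $\cA_w(-1)$ is globally generated, some section $\sigma\in H^0(\cA_w(-1))$ does not vanish at $z$. The values of the functions $x_0\sigma,\ldots,x_n\sigma$ determine the point $\pi(z)$. So the fiber of $g$ through $z$ lies in a fiber of $(\pi,g)$, and is finite. By Stein factorization, $Y^\circ$ is an affine variety, and the proper morphism $X^\circ\to Y^\circ$ contracts $\Pi$ to a point $o$ and is an isomorphism elsewhere.

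Take a projective closure of $Y^\circ$ and resolve its singularities along the boundary. This gives a projective variety $Y\supset Y^\circ$ that is smooth away from $o$. Glue $X^\circ$ and $Y\setminus\{o\}$ along $Y^\circ\setminus\{o\}$. The result is a smooth variety $X$ with a proper morphism $f:X\to Y$ satisfying (1) and (2).

As $X$ is smooth, $\pi^*\OO(1)$ extends to a line bundle $H$. The hypotheses on $H$ in Proposition \ref{Np} are local on $Y$, and they are trivial over $Y\setminus\{o\}$. Over $Y^\circ$, the bundle $\pi^*\OO(1)$ is relatively ample and globally generated. Moreover,
$$
H^i(X^\circ,\pi^*\OO(j))=\bigoplus_{v\geq 0}H^i(\PP^n,\cA_v(j))=0\quad\text{for }i>0\text{ and }j\geq 1-i,
$$
because every $\cA_v$ is $1$-regular. Finally, $X$ is projective since $Y$ is projective and $H$ is $f$-ample.
\end{proof}

\section{Linear sections}

We keep the notation of Proposition \ref{compact}, and write $B=f^*\OO(1)$ and $L_d=H\otimes B^d$.

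\begin{Def}
Let $Z\subset X^\circ$ be the closed subscheme defined by the ideal
$$
(\ker\rho)(-1)\oplus\bigoplus_{w\geq 2}\cA_w\subset\cA.
$$
Thus $\pi_*\OO_Z=\OO\oplus\cF(-1)$, and $Z$ is $\Pi$ with an embedded point at each $e_i$.
\end{Def}

\begin{Lem}\label{reducedpoint}
The restriction $f|_Z$ factors through the reduced point $o$.
\end{Lem}

\begin{proof}
The maximal ideal of $o$ in $H^0(\cA)$ is $\bigoplus_{w\geq 1}H^0(\cA_w)$. So we must show that every $\sigma\in H^0(E)$ maps to zero in $\cF(-1)$. Suppose that its image is nonzero at $e_i$. Then $\rho(x_i\sigma)$ is a nonzero element of $W$ with $n\geq 2$ zero coordinates, which is impossible.
\end{proof}

Fix a linear form $t_0$ on $\PP^m$ with $t_0(o)\neq 0$. It trivializes $B|_Z$, and so identifies $H^0(Z,L_d)$ with $V\oplus H^0(\cF)$ for every $d$. By Lemma \ref{reducedpoint}, multiplication by any linear form $t$ then becomes multiplication by the scalar $(t/t_0)(o)$.

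\begin{Prop}\label{section}
Let $d\gg 0$, embed $X$ by $|L_d|$, and put $\Lambda=\langle Z\rangle$.
\begin{enumerate}[\normalfont (1)]
\item $\cI_Z\otimes L_{d-1}$ is globally generated, and $X\cap\Lambda=Z$ as schemes.
\item The image of $H^0(X,L_d)\to H^0(Z,L_d)$ is $V\oplus W$. Hence $\Lambda\cong\PP^{n+2}$, and $V\oplus W$ is its space of linear forms.
\item The projective tangent space to $Z$ at $e_i$ is the hyperplane $\mathbb T_i=\{\ell_i=0\}$ of $\Lambda$.
\end{enumerate}
\end{Prop}

\begin{proof}
(1) The sheaves $\ker\rho$ and $\cA_w(1)$ for $w\geq 2$ are globally generated on $\PP^n$. Hence $\cI_Z\otimes H$ is globally generated on $X^\circ$, and $f^*f_*(\cI_Z\otimes H)\to\cI_Z\otimes H$ is surjective. Therefore $\cI_Z\otimes L_d$ is globally generated for all $d\gg 0$. This means that $Z$ is cut out on $X$ by linear forms.

(2) The image of $H^0(X^\circ,H)=\bigoplus_wH^0(\cA_w(1))$ in $H^0(Z,H)$ is $V\oplus W$ by Lemma \ref{bundle}(1). By Lemma \ref{reducedpoint}, the image of $f_*H\to f_*(H|_Z)$ is this vector space, placed at the reduced point $o$. The assertion follows once $(f_*H)(d)$ is globally generated.

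(3) The Zariski tangent space to $Z$ at $e_i$ has dimension $n+1$. The nonzero linear form $\ell_i$ vanishes on a neighborhood of $e_i$ in $Z$, because its $i$-th coordinate is zero.
\end{proof}

Note that $\mathbb T_0,\ldots,\mathbb T_n$ are distinct and that all of them contain $\Pi$.

\begin{proof}[\bf Proof of Theorem \ref{sections}]
$(1)\Rightarrow(2)$. If $\dim(X\cap\Lambda)\leq 1$, this is \cite[Theorem 1.1]{EGHP1}, quoted in the introduction. The case $\Lambda\subseteq X$ is trivial. In the remaining case, $\Lambda=\PP^3$ and the quadrics defining $X\cap\Lambda$ have a common factor. They generate either a principal ideal or an ideal $\ell J$, where $\ell$ is a linear form and $J$ is generated by linear forms. Both ideals are $2$-regular.

$(2)\Rightarrow(3)$. Take $p=s$.

$(3)\Rightarrow(1)$. Take $n=2$ and let $p$ be arbitrary. For $d\gg 0$, the smooth variety $X$ embedded by $|L_d|$ satisfies $N_p$ by Propositions \ref{Np} and \ref{compact}. By Proposition \ref{section}, the $4$-plane $\Lambda$ meets it in $Z$, and
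$$
H^1(\Lambda,\cI_{Z/\Lambda}(1))\cong H^0(\cF)/W\neq 0.
$$
So $Z$ is not $2$-regular, and (3) fails for every $s\geq 4$.
\end{proof}

\section{Equations of secant varieties}

\subsection{The variety of secant lines}

Since $X$ is smooth and projective, $S^2(X)$ is the union of the lines $\langle\xi\rangle$, where $\xi$ runs over all length two subschemes of $X$.

\begin{Prop}\label{secant}
Let $d\gg 0$, and embed $X$ by $|L_d|$. Then, as sets,
$$
S^2(X)\cap\Lambda=\mathbb T_0\cup\cdots\cup\mathbb T_n.
$$
\end{Prop}

\begin{proof}
Each $\mathbb T_i$ lies in the projective tangent space to $X$ at $e_i$, and hence in $S^2(X)$. Conversely, let $y\in\Lambda\cap\langle\xi\rangle$ for a length two subscheme $\xi\subset X$. We may assume that $y\notin\Pi$.

Suppose that $\xi$ is disjoint from $\Pi$. By Proposition \ref{section}(1), some $\sigma\in H^0(\cI_Z\otimes L_{d-1})$ vanishes at no point of $\xi$. Since $f$ embeds $\xi$ in $\PP^m$, the space $\sigma\cdot H^0(\OO_{\PP^m}(1))$ maps onto $H^0(\xi,L_d)$. Its elements are therefore linear forms that vanish on $\Lambda$ and have no common zero on $\langle\xi\rangle$. This contradicts the existence of $y$.

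So $\xi$ contains a point of $\Pi$. The line $\langle\xi\rangle$ joins this point to $y$, and thus lies in $\Lambda$. Hence $\xi\subset X\cap\Lambda=Z$. As $y\notin\Pi$, the scheme $\xi$ is not contained in $\Pi$. It must then be a tangent vector to $Z$ at some $e_i$, and $y\in\mathbb T_i$.
\end{proof}

\subsection{Higher secant varieties}

We pass to $S^q(X)$ by adding $q-2$ points outside $\Pi$, and then removing them again by projections. Some care with limits is needed, since $X$ contains lines.

Put $R_d=H^0(X,L_d)^*$. For $z\in X$, let $\widehat z\subset R_d$ be the line of evaluation functionals at $z$. Let $\Gamma_{q,d}\subset X^q\times R_d$ be the closure of the set
\begin{equation}\label{incidence}
\{(z_1,\ldots,z_q,u):u\in\widehat z_1+\cdots+\widehat z_q\},
\end{equation}
with the convention $\Gamma_{0,d}=\{0\}$. It is symmetric in the $z_j$. Because $X$ is projective, its image in $R_d$ is the affine cone over $S^q(X)$.

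For a linear form $t$ on $\PP^m$, define $\partial_t:R_d\to R_{d-1}$ by $(\partial_tu)(\sigma)=u(t\sigma)$. We use this map only for $d$ so large that $L_{d-1}$ is very ample and Proposition \ref{section} applies to it. Then the following hold:
\begin{itemize}
\item $\partial_t$ kills $\widehat z$ if $t(f(z))=0$. Otherwise it maps $\widehat z\subset R_d$ isomorphically onto $\widehat z\subset R_{d-1}$.
\item By Proposition \ref{section}(2), $(V\oplus W)^*$ is a subspace of both $R_d$ and $R_{d-1}$. On this subspace, $\partial_t$ is multiplication by $(t/t_0)(o)$.
\end{itemize}

\begin{Lem}\label{projection}
If $(z_1,\ldots,z_q,u)\in\Gamma_{q,d}$ and $t(f(z_q))=0$, then
$$
(z_1,\ldots,z_{q-1},\partial_tu)\in\Gamma_{q-1,d-1}.
$$
\end{Lem}

\begin{proof}
Choose a linear form $t'$ with $t'(f(z_q))\neq 0$. For $z$ near $z_q$, the linear form $t_z=t-(t/t')(f(z))\,t'$ vanishes at $f(z)$, and $t_{z_q}=t$. The rule
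$$
(z'_1,\ldots,z'_q,u')\mapsto(z'_1,\ldots,z'_{q-1},\partial_{t_{z'_q}}u')
$$
defines a morphism on an open neighborhood of the given point. It sends the points of \eqref{incidence} in this neighborhood into the closed set $\Gamma_{q-1,d-1}$. The same is then true for the points of their closure.
\end{proof}

\begin{Prop}\label{higher}
Fix $q\geq 2$ and let $d\gg 0$. Let $a_3,\ldots,a_q$ be distinct points of $X\setminus\Pi$, and choose nonzero vectors $\alpha_j\in\widehat a_j$. For $y\in(V\oplus W)^*$, the vector
$$
u=y+\alpha_3+\cdots+\alpha_q\in R_d
$$
lies in the cone over $S^q(X)$ if and only if $\ell_0(y)\cdots\ell_n(y)=0$.
\end{Prop}

\begin{proof}
Take $d$ so large that $L_{d'}$ is very ample and Propositions \ref{section} and \ref{secant} hold for it whenever $d'\geq d-2q$. If some $\ell_i(y)$ vanishes, then $y$ lies in the cone over $S^2(X)$, and so $u$ lies in the cone over $S^q(X)$.

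Conversely, suppose that $(z_1,\ldots,z_q,u)\in\Gamma_{q,d}$. We claim that each $a_j$ occurs among $z_1,\ldots,z_q$. Assume that $a_j$ does not. Then $f(a_j)$ differs from every $f(z_k)$, by Proposition \ref{compact}(2). Choose linear forms $t_1,\ldots,t_q$ with $t_k(f(z_k))=0$ and $t_k(f(a_j))\neq 0$. Applying Lemma \ref{projection} $q$ times, we get $\partial_{t_1}\cdots\partial_{t_q}u=0$. Now apply $q-2$ further operators $\partial_t$, with $t$ vanishing in turn at $o$ and at the points $f(a_k)$ for $k\neq j$, but never at $f(a_j)$. They kill all the summands of $u$ except $\alpha_j$. The image of $\alpha_j$ under the whole composition is nonzero, a contradiction.

After reordering, we thus have $z_j=a_j$ for $3\leq j\leq q$. For these $j$, choose linear forms $t_j$ that vanish at $f(a_j)$ but not at $o$. Then $\partial_{t_3}\cdots\partial_{t_q}u$ is a nonzero scalar times $y$. By Lemma \ref{projection}, it lies in the cone over $S^2(X)$ for the embedding by $|L_{d-q+2}|$. Proposition \ref{secant} shows that $\ell_i(y)=0$ for some $i$.
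\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}]
Let $X$ be the smooth rational variety of Proposition \ref{compact}. Embed it by $|L_d|$, where $d$ is large with respect to $p$ and $q$.

By Proposition \ref{Np}, the embedding satisfies $N_p$, and in particular is projectively normal. For $0<i<\dim X$, the group $H^i(L_d^j)$ vanishes for $j>0$ by the same proposition, for $j=0$ by rationality, and for $j<0$ by Kodaira vanishing. This proves (1).

The forms $\ell_0,\ldots,\ell_n$ are pairwise independent. So a general affine line in $(V\oplus W)^*$ meets the hypersurface $\ell_0\cdots\ell_n=0$ in exactly $n+1$ points. By Proposition \ref{higher}, its translate by $\alpha_3+\cdots+\alpha_q$ meets the cone over $S^q(X)$ in exactly $n+1$ points. This translate does not pass through the origin, since otherwise it would lie in the cone. It therefore gives a line in $\PP^r$ as in (2). Every form of degree at most $n$ that vanishes on $S^q(X)$ vanishes on this line, which proves the last assertion.
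\end{proof}

\medskip

\noindent{\bf Remarks and questions.}
\begin{enumerate}[\normalfont (1)]
\item The tangent variety of $X$ contains every $\mathbb T_i$ and is contained in $S^2(X)$. By Proposition \ref{secant}, it is not the zero set of forms of degree at most $n$ either.

\item Theorem \ref{main} is compatible with the results on sufficiently positive embeddings in \cite{CLPS} and \cite{Lac}. Although $L_d$ satisfies $N_p$ for larger and larger $p$, its restriction to $\Pi$ is always $\OO(1)$.

\item Our varieties contain linear spaces, and their dimension grows with $n$. We do not know the answer to Question \ref{question} for $q=2$ among smooth varieties that contain no lines, or among smooth surfaces.
\end{enumerate}

\end{document}
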